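\documentclass[12pt]{article}
\usepackage{amssymb}
\def\om{\omega}
\def\ga{\gamma}
\def\sq{\subseteq}
\def\sm{\setminus}
\def\aa{{\mathcal A}}
\def\uu{{\mathcal U}}
\def\cen{{\mathcal C}}
\def\lin{{\mathcal L}}
\def\bb{{\mathfrak b}}
\def\cc{{\mathfrak c}}
\def\mm{{\mathfrak m}}
\def\pp{{\mathfrak p}}
\def\se{{\mathfrak{se}}}
\def\addn{{\rm add}({\mathcal N})}
\def\addm{{\rm add}({\mathcal M})}
\def\poset{{\mathbb P}}
\def\qq{{\mathbb Q}}
\def\loc{{\mathbb{LOC}}}
\def\ro{{\rm RO}}
\def\res{{\upharpoonright}}
\def\cat{{}^\frown}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\def\proof{\par\noindent Proof\par\noindent}
\def\qed{\par\noindent QED\par}

\begin{document}

\begin{center}
Relative $\ga$-sets and Martin's Axiom for definable posets
\end{center}
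\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}
Abstract: By Bell's theorem, $\pp$ is the least number of dense sets
for which Martin's Axiom fails for some $\sigma$-centered poset. We
prove the definable version. For posets that are $\sigma$-centered by
Borel pieces, this number is $\pp(\om^\om)$, the least size of a subset
of $\om^\om$ that is not a relative $\ga$-set. For posets that are
$\sigma$-$n$-linked by Borel pieces for every $n$, it is the additivity
of Lebesgue measure, and three successive amoeba reals yield generic
filters for all such posets. These hypotheses are exact. For a ccc
poset that is Suslin in every arity and generated by a real, additivity
of measure implies Martin's Axiom in all ccc extensions if and only if
the poset is Borel $\sigma$-$n$-linked for every $n$. The analogous
statement holds for $\pp(\om^\om)$.
\end{quote}

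We start with relative $\ga$-sets. A family of open subsets of a space
$Y$ is an $\om$-cover when each finite subset of $Y$ lies inside one of
its members. A set $Z\sq Y$ is a $\ga$-set relative to $Y$ when from
every $\om$-cover of $Y$ one can pick $U_0,U_1,\ldots$ so that each
point of $Z$ is in almost all $U_n$. The case $Z=Y$ is due to Gerlits
and Nagy \cite{gn}. The least size of a set of reals that is not a
$\ga$-set is the pseudointersection number $\pp$.

Miller \cite{miller} wrote $\pp(Y)$ for the least size of a subset of
$Y$ that is not a $\ga$-set relative to $Y$. He proved that
$\pp(\om^\om)$ is the least size of a subfamily of an analytic free
filter that has no pseudointersection, and that it can exceed $\pp$.
So $\pp(\om^\om)$ is a definable form of $\pp$.

Much of the importance of $\pp$ comes from Martin's Axiom. For a poset
$\poset$ let $\mm(\poset)$ be the least $\kappa$ for which there are a
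condition $p$ and $\kappa$ dense sets such that no filter containing
$p$ meets all of them. Put $\mm(\poset)=\infty$ if there is no such
$\kappa$. For a class of posets, $\mm$ denotes the minimum over the
class. Bell \cite{bell} proved that
$$\mm(\sigma\mbox{-centered})=\pp.$$
We ask what becomes of this theorem for definable posets.

Martin's Axiom for Suslin ccc posets was introduced by Judah and Shelah
\cite{js}. A poset is Suslin if its underlying set, its order and its
incompatibility relation are analytic. They showed that this axiom
implies $\addn=\cc$, where ${\mathcal N}$ is the null ideal, and that it
is consistent with $\pp=\om_1<\cc$. Bagaria and Judah \cite{bagj} showed
that $\addn=\cc$ does not imply the axiom. Judah, Ros{\l}anowski and
Shelah \cite{jrs} found a $\sigma$-centered Suslin poset for which it
does not follow from additivity of category, $\addm=\cc$. This leaves
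the problem of saying for which definable posets Martin's Axiom does
follow from additivity of measure. The answer turns out to depend on
the definability of the chain condition.

Stronger conditions are smaller. A set $C\sq\poset$ is $n$-linked if
any $n$ of its members have a lower bound in $\poset$, and centered if
it is $n$-linked for all $n$. Suppose the underlying set of $\poset$ is
an analytic subset of a Polish space. Call $\poset$ Borel
$\sigma$-$n$-linked (Borel $\sigma$-centered) if it is the union of
countably many relatively Borel, upward closed sets, each of which is
$n$-linked (centered). Nothing more is assumed about the order. Let
\begin{quote}
$\cen$ be the class of Borel $\sigma$-centered posets, and

$\lin$ be the class of posets that are Borel $\sigma$-$n$-linked for
every $n$.
\end{quote}
Then $\cen\sq\lin$, and all these posets are ccc. Borel chain
conditions are studied by Xiao \cite{xiao}, who shows that they differ
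from the classical ones. For the posets met in practice, the
requirement of upward closure costs nothing (Lemma \ref{reflect}).

The class $\cen$ contains Cohen, Hechler and eventually different
forcing, and the Mathias--Prikry forcing of every analytic filter. It
also contains the nonempty sets of any analytic subalgebra of $P(\om)$,
with pieces $\{b:i\in b\}$. The class $\lin$ contains in addition random
forcing, amoeba forcing and all separable Maharam algebras.

A partial slalom is a function $\varphi$ on an infinite subset of $\om$
with $\varphi(n)\in[\om]^{\leq n}$. It is a slalom if its domain is
$\om$. It localizes $x\in\om^\om$ if $x(n)\in\varphi(n)$ for almost all
$n$ in its domain. Bartoszy\'nski proved that $\addn$ is the least size
of a subset of $\om^\om$ not localized by a single slalom (see
\cite[\S2.3]{bj}). Let $\se$ be the corresponding cardinal for partial
slaloms. Brendle and Shelah \cite[Theorem B, Lemma 2.5]{bs} proved that
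it is the Specker--Eda number and equals $\min\{{\mathfrak e},\bb\}$,
where ${\mathfrak e}$ is the evasion number. In particular
$\addn\leq\se\leq\bb$.

The upper bounds are easy.

\begin{prop}\label{easy}
$\mm(\cen)\leq\pp(\om^\om)\leq\se$ and $\mm(\lin)\leq\addn$.
\end{prop}
\proof
Every $\om$-cover of $\om^\om$ has a countable $\om$-subcover. For a
countable $\om$-cover $\uu$, Miller's poset $\poset(\uu)$ consists of
the pairs $(s,F)$ with $s\in\uu^{<\om}$ and $F\in[\om^\om]^{<\om}$. Here
$(s',F')\leq(s,F)$ if $s\sq s'$, $F\sq F'$, and $F\sq s'(k)$ whenever
$|s|\leq k<|s'|$. The sets
$$\{(t,F):(s,F)\leq(t,F)\}\qquad(s\in\uu^{<\om})$$
show that $\poset(\uu)\in\cen$. If $Z\sq\om^\om$ and $|Z|<\mm(\cen)$,
take a filter that puts each point of $Z$ into some $F$ and has
arbitrarily long first coordinates. It gives a sequence from $\uu$ with
each point of $Z$ in almost all terms. So $\mm(\cen)\leq\pp(\om^\om)$.

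Next let $\uu_0$ be the $\om$-cover by the sets
$$U_{n,a}=\{x:x(n)\in a\}\qquad(n<\om,\ a\in[\om]^{\leq n}).$$
Suppose that $Z$ contains the constant functions and each point of $Z$
is in almost all $U_{n_k,a_k}$. Then $|a_k|\to\infty$, so
$n_k\to\infty$. A subsequence on which $n_k$ increases is a partial
slalom localizing $Z$. So $\pp(\om^\om)\leq\se$.

Finally, localization forcing $\loc$ consists of the pairs $(s,F)$ where
$s$ is a finite initial segment of a slalom, $F\sq\om^\om$ and
$|F|\leq|s|$. Here $(s',F')\leq(s,F)$ if $s\sq s'$, $F\sq F'$, and
$x(k)\in s'(k)$ whenever $x\in F$ and $|s|\leq k<|s'|$. For fixed $n$
the sets
$$\{(t,F):n|F|\leq|s|\mbox{ and }(s,F)\leq(t,F)\}$$
are Borel, upward closed and $n$-linked, and as $s$ varies they cover
$\loc$. So $\loc\in\lin$. As before, any set of fewer than $\mm(\loc)$
reals is localized by a slalom.
\qed

\medskip
Our main theorem says that these bounds are attained.

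\begin{theorem}\label{main}
\par (a) $\mm(\cen)=\pp(\om^\om)=\se$.
\par (b) $\mm(\lin)=\addn$.
\end{theorem}

The equality $\pp(\om^\om)=\se$ is only a by-product and we make no
claim to it. It can also be obtained by combining \cite{miller} with
Laflamme's work on $F_\sigma$ filters \cite{laf} and known facts about
evasion. The new statements are those about $\mm$.

The proof builds a filter as the limit of a sequence of pieces, an idea
taken from Bell \cite{bell}. The sequence is read off from a slalom, as
in the proofs of $\addn\leq\addm$ by Bartoszy\'nski \cite{bart} and by
Raisonnier and Stern \cite{rs}. The main point is Lemma \ref{bound},
which bounds in advance where the next piece can be found.

\medskip
\proof
Let $\kappa$ be infinite. Assume that either $\poset\in\cen$ and
$\kappa<\se$, or $\poset\in\lin$ and $\kappa<\addn$. In both cases
$\kappa<\bb$. By Proposition \ref{easy} it is enough to find a filter
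that contains a given $p_*\in\poset$ and meets $\kappa$ given dense
sets.

Choose a family $\aa$ of at most $\kappa$ maximal antichains such that
each given dense set includes a member of $\aa$, some $A_*\in\aa$
contains $p_*$, and any two members of $\aa$ have a common refinement in
$\aa$. It suffices to find an upward closed, $2$-linked set $L$ that
contains $p_*$ and meets each $A\in\aa$. For then $L\cap A$ has exactly
one element $p_A$, and $p_B\leq p_A$ whenever $B$ refines $A$. So the
$p_A$ generate the required filter.

Fix relatively Borel, upward closed sets $C_i\sq\poset$ and numbers
$2\leq\ell(i)\leq\infty$, for $i<\om$, such that
\begin{enumerate}
\item $C_i$ is $\ell(i)$-linked, where $\infty$-linked means centered,
and
\item for each $m$ the sets $C_i$ with $\ell(i)>m$ cover $\poset$.
\end{enumerate}
If $\poset\in\cen$, take $\ell(i)=\infty$ for all $i$. Note that $C_i$
contains at most one element of any antichain. Put
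$$S(p)=\{i:p\in C_i\},\qquad X=\{S(p):p\in\poset\}\sq P(\om).$$
The map $S$ is Borel, so $X$ is analytic. Fix a continuous map $\pi$
from $\om^\om$ onto $X$.

\begin{lemma}\label{step}
Let $A\in\aa$ and $i,m<\om$. Let $F\sq X$ be finite, with
$|F|\leq\ell(i)$ and $i\in x$ for all $x\in F$. Then there are $a\in A$
and $j$ such that $\ell(j)>m$ and $j$ belongs to $S(a)$ and to every
member of $F$.
\end{lemma}
\proof
For $x\in F$ choose $p_x$ with $S(p_x)=x$. These conditions lie in
$C_i$, so they have a lower bound. Extend it to a condition $r$ that is
also below some $a\in A$. Choose $j$ with $r\in C_j$ and $\ell(j)>m$.
Since $C_j$ is upward closed, it contains $a$ and every $p_x$.
\qed

\medskip\noindent
{\bf The first real.} Each $A\in\aa$ is countable. So by $\kappa<\bb$
there is $d\in\om^\om$ such that for every $a\in\bigcup\aa$ we have
$S(a)=\pi(y)$ for some $y\leq^*d$. Put
$$K_m=\{\pi(y):\forall k\;\;y(k)\leq\max(m,d(k))\}.$$
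These are compact subsets of $X$ that increase with $m$, and their union
contains $S(a)$ for every $a\in\bigcup\aa$.

For $A\in\aa$ and $m<\om$ let $g_A(m)$ be the least $N$ such that the
following two statements hold for all $i\leq m$.
\begin{enumerate}
\item[(i)] If $a\in A\cap C_i$, then $S(a)\in K_N$.
\item[(ii)] If $F\sq K_m$, $|F|\leq\min(m,\ell(i))$ and $i\in x$ for all
$x\in F$, then the conclusion of Lemma \ref{step} holds with some $a$
and $j$ satisfying $S(a)\in K_N$ and $j\leq N$.
\end{enumerate}
Clause (i) concerns only finitely many $a$, so it holds for large $N$.
For (ii), fix $i\leq m$ and $k\leq\min(m,\ell(i))$. The set of
$k$-tuples from $\{x\in K_m:i\in x\}$ is compact. Each pair $(a,j)$ with
$a\in A$, $j\in S(a)$ and $\ell(j)>m$ determines an open set of tuples,
namely those in which every entry contains $j$. By Lemma \ref{step}
these open sets cover our compact set, so finitely many of them do.
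Hence (ii) also holds for large $N$, and $g_A(m)$ is defined.

\medskip\noindent
{\bf The second real.} Use $\kappa<\bb$ again to find an increasing $g$
that eventually dominates every $g_A$. We may assume that $g(m)>m$ and
$g(m)\geq g_{A_*}(m)$ for all $m$. Put
$$\aa_m=\{A\in\aa:\forall k\geq m\;\;g_A(k)\leq g(k)\}.$$
These families increase, their union is $\aa$, and $A_*\in\aa_0$. Write
$g^t$ for the $t$-th iterate of $g$.

\begin{lemma}\label{bound}
Suppose that $1\leq t\leq m\leq\ell(i)$, that $i,m\leq M$, and that
$A_1,\ldots,A_t\in\aa_m$. Then there is $j\leq g^{t+1}(M)$ such that
$\ell(j)>m$ and, for $s=1,\ldots,t$,
$$A_s\cap C_j\neq\emptyset\quad\mbox{ and }\quad A_s\cap C_i\sq C_j.$$
\end{lemma}
\proof
Put $m_s=g^{s+1}(M)$. For $s\leq t$ we choose $j_s\leq m_s$ and
$F_s\sq K_{m_s}$ so that $|F_s|\leq\min(m_s,\ell(j_s))$ and every member
of $F_s$ contains $j_s$. Start with $j_0=i$ and
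$$F_0=\{S(a):a\in(A_1\cup\cdots\cup A_t)\cap C_i\}.$$
This set has at most $t$ elements. By (i), applied at $M$, it is
included in $K_{m_0}$.

Given $j_s$ and $F_s$ with $s<t$, apply (ii) to $A_{s+1}$ at $m_s$. We
get $a\in A_{s+1}$ and $j_{s+1}\leq m_{s+1}$ such that
$S(a)\in K_{m_{s+1}}$, $\ell(j_{s+1})>m_s$, and $j_{s+1}$ belongs to
every member of
$$F_{s+1}=F_s\cup\{S(a)\}.$$
Also $|F_{s+1}|\leq m_s+1\leq\min(m_{s+1},\ell(j_{s+1}))$. At the end
take $j=j_t$.
\qed

\medskip\noindent
{\bf The third real.} Choose $i_0$ with $p_*\in C_{i_0}$, and put
$$M_0=i_0+1,\qquad M_{n+1}=g^{n+2}(M_n).$$
Then $M_n\geq n+1$. Fix a one-to-one enumeration $a^A_0,a^A_1,\ldots$ of
each $A\in\aa$, finite or infinite. Let $z_A(n)$ be an integer coding
the finite set
$$\{(i,l):i\leq M_{n+1}\mbox{ and }a^A_l\in C_i\}.$$
By our assumption on $\kappa$ there is a partial slalom $\varphi$ that
localizes every $z_A$. If we are in the case of $\lin$, we take
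$\varphi$ to be a slalom.

Now define by recursion $i_n\leq M_n$ with $\ell(i_n)\geq n+1$. If $n$
is not in the domain of $\varphi$, put $i_{n+1}=i_n$. This happens only
in the case of $\cen$, where $\ell$ is always infinite. Otherwise, for
each $v\in\varphi(n)$ choose one $B\in\aa_{n+1}$ with $z_B(n)=v$, if
there is any. Together with $A_*$ this gives at most $n+1$ members of
$\aa_{n+1}$. Apply Lemma \ref{bound} to them with $i=i_n$, $m=n+1$ and
$M=M_n$, and let $i_{n+1}$ be the resulting $j$. Put
$$L=\{p\in\poset:\forall^\infty n\;\;p\in C_{i_n}\}.$$
This set is upward closed and $2$-linked. It contains $p_*$, because
$A_*$ was included every time Lemma \ref{bound} was applied.

Let $A\in\aa$. For every large $n$ in the domain of $\varphi$ we have
$A\in\aa_{n+1}$ and $z_A(n)\in\varphi(n)$. So one of the antichains $B$
chosen at stage $n$ has $z_B(n)=z_A(n)$. Since $i_n,i_{n+1}\leq M_{n+1}$,
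we have
$$a^A_l\in C_i\iff a^B_l\in C_i\qquad\mbox{ for }i\in\{i_n,i_{n+1}\}
\mbox{ and all }l.$$
So the conclusion of Lemma \ref{bound} passes from $B$ to $A$. That is,
$C_{i_{n+1}}$ meets $A$ and includes $A\cap C_{i_n}$. At the remaining
stages the piece does not change. Hence some element of $A$ enters one
of the $C_{i_n}$ and stays in all later ones, and so $L$ meets $A$. This
proves Theorem \ref{main}.
\qed

\medskip
For Cohen and Hechler forcing the theorem gives the classical
inequalities $\addn\leq\se\leq\addm$. It also shows that the Stone space
of an analytic subalgebra of $P(\om)$ is never covered by fewer than
$\pp(\om^\om)$ nowhere dense sets.

The proof used only three reals, and this leads to a statement about
generic filters.

\begin{theorem}\label{universal}
Let $V\sq V_1\sq V_2\sq V_3$ be transitive models of ZFC. Suppose that
$V_1$ contains a real dominating $V$, that $V_2$ contains a real
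dominating $V_1$, and that $V_3$ contains a slalom localizing all reals
of $V_2$. Then for every poset $\poset$ that is in $\lin$ in $V$, and
every $p_*\in\poset$, the model $V_3$ contains a $\poset$-generic filter
over $V$ containing $p_*$. For $\poset\in\cen$ a partial slalom is
enough.
\end{theorem}
\proof
Run the proof of Theorem \ref{main} with $\aa$ the family of all maximal
antichains of $\poset$ in $V$. Choose $C_i$, $\ell$, $\pi$ and the
enumerations in $V$, and take $d\in V_1$ dominating $V$.

For fixed $A$, Lemma \ref{step} quantifies over finite subsets of the
range of $\pi$. It is therefore a $\Pi^1_1$ statement about $\ell$, a
code for $\pi$, and the countable sequence $(S(a^A_l))_l$. So it remains
true in $V_1$ for the range of $\pi$ as computed there. Thus the sets
$K_m$ and the functions $g_A$ can be defined in $V_1$. We can then take
$g\in V_2$, and the functions $z_A$ lie in $V_2$.

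The proof of Lemma \ref{bound} applies (ii) only to sets of the form
$\{S(a):a\in E\}$ with $E$ a finite subset of the original poset, so it
needs no further absoluteness. The recursion and the definition of $L$
take place in $V_3$.
\qed

\medskip
An amoeba real over a model yields a slalom localizing the reals of that
model, and such a slalom yields a dominating real. If all
${\bf\Sigma}^1_2$ sets are measurable, then for each real $r$ some
slalom localizes the reals of $L[r]$. For these facts see
\cite[\S\S2.3, 3.4, 9.3]{bj}. So we have:

\begin{cor}
\par (a) The three-step iteration of amoeba forcing adds a generic
filter for every ground model poset in $\lin$, through any prescribed
condition.
\par (b) If all ${\bf\Sigma}^1_2$ sets are Lebesgue measurable, $r$ is a
real, and $L[r]\models\poset\in\lin$, then there is a $\poset$-generic
filter over $L[r]$.
\end{cor}

Next we show that the classes $\lin$ and $\cen$ are the right ones. Call
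$\poset$ fully Suslin if its underlying set and its order are analytic
and, for each $n$, so is the set of $n$-tuples of conditions with no
lower bound. The usual Suslin posets have this property. In a forcing
extension such a poset is reinterpreted from its definition. By
Shoenfield absoluteness the definition keeps its meaning, and by
\cite{js} the poset stays ccc if it was ccc.

\begin{lemma}\label{reflect}
In a fully Suslin poset, every analytic $n$-linked (centered) set is
included in a relatively Borel, upward closed $n$-linked (centered) set.
\end{lemma}
\proof
The property ``$B\cap\poset$ is $n$-linked'' is ${\bf\Pi}^1_1$ on
${\bf\Sigma}^1_1$, and so is ``$B\cap\poset$ is centered''. By the first
reflection theorem \cite[35.10]{kechris}, an analytic set with the
property is included in a Borel set $B_0$ with the property. The upward
closure of $B_0\cap\poset$ is analytic and has the property, so it is
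included in another such Borel set $B_1$. Continue in this way. The set
$\poset\cap\bigcup_kB_k$ is as required.
\qed

\medskip
Write $\ro(\poset)$ for the Boolean completion of $\poset$. Say that
$\poset$ is generated by a real if, in every ccc extension,
$\ro(\poset)$ has a countable set of complete generators. This holds
whenever the generic filter can be recovered from a generic real.

\begin{theorem}\label{converse}
Let $\poset$ be fully Suslin, ccc, and generated by a real.
\par (a) $\poset\in\lin$ iff $\mm(\poset)\geq\addn$ in every ccc
extension.
\par (b) $\poset\in\cen$ iff $\mm(\poset)\geq\pp(\om^\om)$ in every ccc
extension.
\end{theorem}
\proof
By Shoenfield absoluteness, Borel sets that witness membership in $\lin$
or $\cen$ still do so in any extension. So the implications from left to
right follow from Theorem \ref{main}.

For the converse let $W$ be the extension of $V$ by $\om_1$ Cohen reals,
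and let $\lambda=\cc^+$ in $W$. Let $\qq_\lambda$ be the finite support
iteration over $W$, of length $\lambda$, of $\loc$ in case (a) and of
$\poset(\uu_0)$ in case (b). In the first case $\qq_\lambda$ forces
$\addn=\lambda=\cc$. In the second it forces $\se=\lambda=\cc$, and
hence $\pp(\om^\om)=\lambda$. Assume that
$$\qq_\lambda\mbox{ forces }\mm(\poset)\geq\lambda.\eqno(*)$$
We show that $\poset\in\lin$ in case (a) and $\poset\in\cen$ in case
(b). In case (a) fix $n\geq2$ and let ``good'' mean $n$-linked. In case
(b) let ``good'' mean centered.

\begin{lemma}\label{defcover}
In $W$ there is a sequence $(D_i:i<\om)$ of good sets that covers
$\poset$ and is definable from a real.
\end{lemma}
\proof
Work in $W$ and fix $p_*\in\poset$. There are fewer than $\lambda$
maximal antichains of $\poset$. They are countable, and they stay
maximal in any extension since maximality is $\Pi^1_1$. So by $(*)$
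there is a $\qq_\lambda$-name $\dot H$ for a filter on the poset
$\poset$ of $W$ that is generic over $W$ and contains $p_*$. The map
$h(b)=[\![\,b\in\dot H\,]\!]$ is a complete homomorphism from
$\ro(\poset)$ to $\ro(\qq_\lambda)$ with $h(p_*)=1$.

We use the standard facts from \cite{js} about finite support iterations
of a Suslin ccc poset. For $J\sq\lambda$ the iteration $\qq_J$ along $J$
is completely embedded in $\qq_\lambda$. Any countably many conditions
lie in $\qq_J$ for some countable $J$. The conditions of an iteration of
countable length may be taken to be hereditarily countable.

Let $b_k$, for $k<\om$, completely generate $\ro(\poset)$. By the ccc,
all the $h(b_k)$ lie in $\ro(\qq_J)$ for one countable $J$, and then so
does the whole range of $h$. So we may regard $h$ as a map into
$\ro(\qq_\beta)$, where $\beta<\om_1$ is the order type of $J$. It is
the only complete homomorphism that takes the given values on the $b_k$.
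Each $b_k$ and each $h(b_k)$ is the join of countably many conditions.
Hence $h$ is definable from a real.

The iterand is covered by the countably many good sets displayed in the
proof of Proposition \ref{easy}. Consider the $q\in\qq_\beta$ such that,
for each $\xi$ in the support of $q$, the condition $q\res\xi$ decides
an index of one of these sets containing $q(\xi)$. Such $q$ are dense.
Those with the same support and the same indices form a good set. So
$\qq_\beta$ has good subsets $E_i$, for $i<\om$, whose union is dense,
and the sequence is definable from a real coding $\beta$. Put
$$D^h_i=\{p\in\poset:\exists q\in E_i\;\;q\leq h(p)\}.$$
If finitely many $p$ have witnesses $q$ with a common lower bound, then
$h$ sends their meet to a nonzero element, so they too have a lower
bound. Thus $D^h_i$ is good.

Let $e_h=\bigwedge\{b:h(b)=1\}$. Then $0\neq e_h\leq p_*$. If $p$ is
compatible with $e_h$, then $h(p)\neq0$, so $p$ is in some $D^h_i$.
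Since $p_*$ was arbitrary and $\poset$ is ccc, there are countably many
such $h$ for which the $e_h$ have join $1$. The corresponding sets
$D^h_i$ cover $\poset$.
\qed

\medskip
To make the cover Borel we use the following theorem of Lecomte
\cite[Theorem 1.6]{lec}. There are a dense $G_\delta$ set
$G\sq\om^\om$ and sequences $s_m\in\om^m$, with every finite sequence
extended by some $s_m$, such that for each Polish space $Y$ and each
analytic $R\sq Y^\om$ one of the following holds.
\begin{enumerate}
\item $Y$ is the union of countably many Borel sets $B$ with
$B^\om\cap R=\emptyset$.
\item There is a continuous $u:G\to Y$ such that
$(u(s_m\cat k\cat y):k<\om)\in R$ whenever all the points
$s_m\cat k\cat y$ lie in $G$.
\end{enumerate}

Apply this in $W$, with $Y$ the Polish space containing $\poset$. In
case (a) let $R$ be the set of sequences from $\poset$ whose first $n$
terms have no lower bound. In case (b) let $R$ be the set of sequences
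from $\poset$ in which some finite initial segment has no lower bound.
Then $R$ is analytic, and $D\sq\poset$ is good iff
$D^\om\cap R=\emptyset$.

Suppose the second alternative holds. Choose an intermediate model $V'$,
generated by countably many of the Cohen reals, that contains codes for
$u$, $G$ and $(s_m)_m$ and the real from Lemma \ref{defcover}. Write
$W=V'[c][K]$, where $c\in\om^\om$ is Cohen over $V'$ and $K$ adds
$\om_1$ further Cohen reals. Every finite modification of $c$ lies in
$G$. Since $s_0$ is empty, $u(c)$ is a term of a sequence in $R$. So
$u(c)\in\poset$, and $u(c)\in D_i$ for some $i$.

The forcing that adds $K$ is homogeneous, and $D_i$ is definable from a
parameter in $V'$. So some initial segment $s$ of $c$ forces over $V'$
that $u(\dot c)\in D_i$ holds in the final model. Choose $m$ with
$s\sq s_m$. Let $c_k$ begin with $s_m\cat k$ and agree with $c$ from
there on. Each $c_k$ is Cohen over $V'$, and $V'[c_k][K]=W$. So
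$u(c_k)\in D_i$ for every $k$. But $(u(c_k):k<\om)\in R$, which is
impossible because $D_i$ is good.

So the first alternative holds in $W$. It is a $\Sigma^1_2$ statement,
and hence it holds in $V$. Thus in $V$ the poset $\poset$ is covered by
countably many analytic good sets. By Lemma \ref{reflect} we may take
them relatively Borel and upward closed. In case (a) this holds for
every $n$. This proves Theorem \ref{converse}.
\qed

\medskip
The converse applies to very simple posets. The next result should be
compared with those of \cite{bagj} and \cite{jrs} mentioned above. Its
first part shows that the pieces in Theorem \ref{main} must be
definable. Its second part shows that ``analytic'' cannot be changed to
``coanalytic''.

\begin{theorem}\label{examples}
Each of the following is consistent with ZFC together with
$\addn=\cc=\om_2$.
\par (a) There is a $\sigma$-centered poset $\poset$, with Borel
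underlying set, order and incompatibility, such that
$\mm(\poset)=\om_1$.
\par (b) There is a poset $\poset$ on a coanalytic set, covered by
countably many relatively Borel, upward closed centered sets, such that
$\mm(\poset)=\om_1$.
\end{theorem}
\proof
(a) We combine a graph of uncountable Borel chromatic number, as in
\cite{xiao}, with the coding by a real used in \cite[\S2]{jrs}. Call
$F\sq2^\om$ independent if no two of its members differ in exactly one
coordinate. Let $\poset$ consist of the pairs $(s,F)$ with
$s\sq2^{<\om}$ finite and $F$ finite and independent. Put
$(s',F')\leq(s,F)$ if $s\sq s'$, $F\sq F'$, and no element of $s'\sm s$
is an initial segment of a member of $F$. Finitely many conditions have
a lower bound iff their coordinatewise union is one. So $\poset$ is
fully Suslin, with all the relevant sets Borel.

There are $\cc$ classes $E$ of eventual equality on $2^\om$. Each has
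only countably many finite independent subsets. A product of $\cc$
countable discrete spaces is separable. So there are functions $e_k$,
for $k<\om$, each choosing a finite independent subset $e_k(E)$ of every
class $E$, such that every finite independent $F$ is included in
$\bigcup_Ee_k(E)$ for some $k$. These unions are independent, so
$\poset$ is $\sigma$-centered.

Let $r$ be the union of the first coordinates of a generic filter. By
density, a ground model $x$ occurs in a second coordinate of the filter
iff $r$ contains only finitely many initial segments of $x$. It follows
that $(s,F)$ is in the filter iff $s\sq r$ and no element of $r\sm s$ is
an initial segment of a member of $F$. So $\poset$ is generated by a
real.

Finally, $\poset$ is not Borel $\sigma$-$2$-linked. Otherwise one of the
pieces $C$ would make the Borel set $\{x:(\emptyset,\{x\})\in C\}$
nonmeager. A nonmeager Borel set is never independent, so $C$ would
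contain two incompatible conditions.

Now start with a model of GCH. In the proof of Theorem
\ref{converse}(a) we have $\lambda=\om_2$, and $(*)$ must fail. So in
some extension of $W$ by $\qq_{\om_2}$ we have $\mm(\poset)=\om_1$.

\medskip\noindent
(b) Iterate $\loc$ with finite support $\om_2$ times over $L$. By
\cite{js} (see also \cite[\S3.6]{bj}), the constructible subsets of
$\om$ remain a splitting family. Let $U$ be the free ultrafilter of $L$
built along the canonical well-ordering. In the extension $U$ has size
$\om_1$ and has no pseudointersection. It is a $\Sigma^1_2$ set, so it
is the projection of a coanalytic set $Y\sq P(\om)\times\om^\om$.

Let $\poset$ consist of the pairs $(s,F)$ with $s\sq\om$ and $F\sq Y$
finite. Put $(s',F')\leq(s,F)$ if $s'$ end-extends $s$, $F\sq F'$, and
$s'\sm s\sq x$ for all $(x,y)\in F$. The sets
$\{(t,F):(s,F)\leq(t,F)\}$ form a cover of the required kind. A filter
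meeting the obvious $\om_1$ dense sets would give a pseudointersection
of $U$.
\qed

\medskip
Three questions remain.

\begin{question}
Fix $n\geq2$. Is there one Borel $\sigma$-$n$-linked poset whose Martin
number is the least in that class?
\end{question}

\begin{question}
Suppose that $\poset$ is Suslin, but not necessarily fully Suslin, and
is covered by countably many analytic centered sets. Must
$\mm(\poset)\geq\pp(\om^\om)$?
\end{question}

\begin{question}(Judah, Ros{\l}anowski and Shelah \cite{jrs})
Suppose that every set of $\om_1$ conditions in every Suslin ccc poset
is $\sigma$-centered. Is $\mm(\poset)>\om_1$ for every Suslin ccc
$\poset$?
\end{question}

Theorem \ref{main} answers the last question positively for all
$\poset\in\lin$. To see this, apply the hypothesis to $\om_1$ conditions
$(s,\{x\})$ of $\loc$ with $|s|=1$. The reals $x$ in one centered piece
take at most $k$ values at each $k\geq1$. So any $\om_1$ reals are
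localized by countably many slaloms, and hence by one of width $k^2$.
The width does not matter in Bartoszy\'nski's characterization, so
$\addn>\om_1$. We have not settled the question for posets such as the
one in Theorem \ref{examples}(a).

\end{document}
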